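\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\x}{\times}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of Inverse Scattering on ACH Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillarmou and S\'a Barreto that an asymptotically complex hyperbolic manifold is determined by its scattering matrix at all energies. Equal scattering matrices yield a unitary operator intertwining the two Laplacians. A support theorem, obtained by integration by parts, shows that this operator is the identity near infinity, and the operator then produces the isometry. No Heisenberg calculus, radiation fields or analysis of singularities is needed.
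\end{abstract}
\maketitle

\section{Introduction}

S\'a Barreto \cite{SA} proved that a real asymptotically hyperbolic manifold is determined by its scattering matrix at all energies, and Hora and S\'a Barreto \cite{HS} later treated partial data. The corresponding theorem for asymptotically complex hyperbolic (ACH) manifolds is due to Guillarmou and S\'a Barreto \cite{GS}. In these results the metric is unknown even near infinity. This separates them from theorems such as those of Isozaki and Lassas \cite{IL}, where the two manifolds are assumed to have an isometric end. Our purpose is to give a much shorter proof of the theorem of \cite{GS}.

We first recall the setting. Let $X$ be the interior of a compact manifold $\bar X$ of dimension $2n+2$ with boundary $M$. As usual, $X$ has no compact component. Let $\Theta_0$ be a contact form on $M$ with Reeb field $T_0$, and let $J$ be an almost complex structure on $\ker\Theta_0$ for which $d\Theta_0(\cdot,J\cdot)$ is symmetric and positive definite. Denote by $\Lambda_\rho$ the dilation of $TM$ that multiplies $\ker\Theta_0$ by $\rho$ and $T_0$ by $\rho^2$. A metric $g$ on $X$ is ACH if, in some collar $[0,\eps)_\rho\x M$,
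\begin{equation}\label{ach}
g=\frac{4d\rho^2}{\rho^2}+\alpha(\rho),
\end{equation}
where $k(\rho):=\Lambda_\rho^*\alpha(\rho)$ is a family of metrics on $M$, smooth up to $\rho=0$, with $k(0)=\Theta_0^2+d\Theta_0(\cdot,J\cdot)$. The metric fixes only the conformal class $[\Theta_0]$. Each representative comes with such a collar, and this collar is used to define the scattering operator associated with that representative.

Let $\Delta_g\geq0$ be the Laplacian, and let $\Re\la=\frac{n+1}{2}$, $\Im\la\neq0$. Consider the solutions of
\begin{equation}\label{scatsol}
\big(\Delta_g-\la(n+1-\la)\big)v=0,\qquad v=\rho^{2(n+1-\la)}a_-+\rho^{2\la}a_+,\quad a_\pm\in C^\infty(\bar X).
\end{equation}
The scattering operator is the map $S(\la):a_-|_M\mapsto a_+|_M$ on $C^\infty(M)$, normalized as in \cite[Sections 5 and 6]{GS}. We prove the following, which is Theorem 1.4 of \cite{GS}.

\begin{theo}\label{main}
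Let $(X_1,g_1)$ and $(X_2,g_2)$ be ACH manifolds with a common boundary $M$ and a common conformal class of contact forms. Define $S_1(\la)$ and $S_2(\la)$ by means of one representative $\Theta_0$ of this class. Suppose that $S_1(\la)=S_2(\la)$ whenever $\Re\la=\frac{n+1}{2}$ and $\Im\la\neq0$. Then $\Phi^*g_2=g_1$ for some diffeomorphism $\Phi:\bar X_1\to\bar X_2$ that restricts to the identity on $M$.
\end{theo}

The metrics need not be even, the Laplacians may have eigenvalues, and $J_1$ and $J_2$ are not assumed equal.

The only earlier proof we know is that of \cite{GS}. It recovers $J$ from the Heisenberg principal symbol of $S(\la)$, and it constructs smooth radiation fields. It then proves a support theorem for these fields, using a Carleman estimate with a regularization and bootstrap argument together with uniqueness theorems of Alinhac, H\"ormander and Tataru. The metric in a collar is read from the singularities of radiation fields, up to finite rank corrections. The interior is reached through Section 8 of \cite{SA} and a unique continuation theorem of Vasy and Wunsch.

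We work instead with a single unitary operator $U:L^2(X_1)\to L^2(X_2)$, which matches waves having the same behavior at infinity. Three observations shorten the argument.
\begin{enumerate}
\item The support theorem needs only one property of the tangential Laplacian, its monotonicity in $\rho$. Its degeneration at $M$ is irrelevant, and a Carleman estimate with a bounded weight suffices.
\item Finite speed of propagation determines the eigenvalues and their norming constants. Thus $U$ is defined on all of $L^2$, and no finite rank corrections occur.
\item If $U$ commutes with the radial variable and intertwines the Laplacians, then it commutes with radial translations. Translating to infinity shows that $U$ is the identity on the end.
\end{enumerate}
Apart from textbook results we quote two theorems, both also used in \cite{GS}: the continuation of the resolvent by Epstein, Melrose and Mendoza \cite{EMM}, which underlies the definition of $S(\la)$, and Tataru's unique continuation theorem \cite{Ta}. The other theorems of \cite{GS} are neither used nor reproved.

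Several ideas are borrowed. From \cite{SA,GS} we take the plan of passing through a support theorem, the null coordinates $\mu,\nu$, the choice of a weight depending on $\mu+\nu$, and the use of Tataru's theorem to reach the sharp radius. We also take from them the principle that a local operator of finite rank vanishes. Carleman estimates with linear weights are classical, and related uniqueness results from characteristic surfaces and from infinity are in \cite{IK,ASS}. Lemma \ref{decay} is in the spirit of the weighted estimates of Dafermos and Rodnianski \cite{DR}, and the hypothesis of Theorem \ref{supp} resembles the exterior energy condition of Duyckaerts, Kenig and Merle \cite{DKM}. The norming constants are those of Marchenko \cite{Ma}. Our last step adapts the algebraic form \cite{BD} of the boundary control method of Belishev and Kurylev \cite{BK}; see \cite{HLOS} for a different treatment of complete manifolds.

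Section 2 fixes the notation and states the two quoted theorems. Section 3 contains the support theorem. The operator $U$ is constructed in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{The Laplacian, its resolvent and the wave equation}

\subsection{The Laplacian near infinity}
Set $L=\Delta_g-\frac{(n+1)^2}{4}$ and $r=-2\log\rho$, so that $g=dr^2+\alpha$ in the collar. Fix a large $r_0$, call $E=\{r>r_0\}$ the end, and extend $r$ by the constant $r_0$ to $X\setminus E$. Then $r$ is proper and $1$-Lipschitz. Hence $g$ is complete and $L$ is essentially self-adjoint on $C_0^\infty(X)$.

The volume density of $k(0)$ is $dy=|\Theta_0\wedge(d\Theta_0)^n|/n!$, which does not depend on $J$. Since $\det\Lambda_\rho=\rho^{2n+2}$, we have ${\rm dvol}_g=m^2\,dr\,dy$ on $E$, where $\rho^{n+1}m$ is smooth up to $M$ and equals $1$ there.

\emph{From now on, the restriction of a function $u$ to $E$ is represented by $mu$.} This identifies $L^2(E)$ with $L^2((r_0,\infty);L^2(M,dy))$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(M,dy)$, and $\|\cdot\|$ and $\cjg\cdot,\cdot\cjd$ for those of $L^2(X)$.

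\begin{lem}\label{form}
In this representation $L=-\pl_r^2+A+q$ on $E$. Here $q$ is a real function, and $A=A(\rho)$ is the symmetric operator on $M$ defined by
\[(A\phi,\phi)=\int_M|d\phi|^2_{\alpha(\rho)}\,dy.\]
The coefficients of $\rho^{-2}A$ and $\rho^{-1}q$ are smooth up to $\rho=0$. If $r_0$ is large, then $\pl_\rho(\rho^{-1}A)\geq0$ as a quadratic form.
\end{lem}

\begin{proof}
Split a covector on $M$ as $\xi=\xi'+\xi''$, with $\xi'(T_0)=0$ and $\xi''\in\rr\Theta_0$. The two parts are orthogonal for $k(0)$, and $|\xi|^2_\alpha=|\rho\xi'+\rho^2\xi''|^2_{k(\rho)}$. So $\rho^{-2}A$ is smooth, and for small $\rho$
\[\rho\pl_\rho|\xi|_\alpha^2=2\rho^2|\xi'|^2_{k(0)}+4\rho^4|\xi''|^2_{k(0)}+O(\rho)|\xi|^2_\alpha\geq|\xi|^2_\alpha.\]
This is the monotonicity. Conjugating $\Delta_g$ by $m$ gives the formula for $L$, with $q=m^{-1}(\pl_r^2-A)m-\frac{(n+1)^2}{4}$. Since $\pl_r=-\frac12\rho\pl_\rho$ and $\rho^{n+1}m$ is smooth and positive, $q/\rho$ is smooth.
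\end{proof}

\subsection{The resolvent}
Let $\dot C^\infty(\bar X)$ be the space of smooth functions vanishing to infinite order at $M$. We need the following part of the main result of \cite{EMM}.

\begin{theo}[Epstein, Melrose and Mendoza]\label{emm}
The negative spectrum of $L$ consists of finitely many eigenvalues of finite multiplicity. If $R(\la)=(\Delta_g-\la(n+1-\la))^{-1}$, then the family
\[\rho^{-2\la}R(\la):\dot C^\infty(\bar X)\to C^\infty(\bar X)\]
continues meromorphically to a neighborhood of $\{\Re\la\geq\frac{n+1}{2}\}$.
\end{theo}

For $z>0$ let $H_z=\ker(L+z^2)\subset L^2(X)$. The residue of $R(\la)$ at $\la=\frac{n+1}{2}+z$ is a nonzero multiple of the projection onto $H_z$. Hence $H_z\subset\rho^{n+1+2z}C^\infty(\bar X)$, and there is a linear map $\beta_z:H_z\to C^\infty(M)$ such that
\begin{equation}\label{eig}
\psi=e^{-zr}\big(\beta_z\psi+O(\rho)\big)\quad\text{on }E,\qquad\psi\in H_z.
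\end{equation}

For $\la=\frac{n+1}{2}+i\sigma$ with $\sigma>0$, a solution of \eqref{scatsol} satisfies $Lv=\sigma^2v$ and
\begin{equation}\label{inout}
v=e^{i\sigma r}\phi_-+e^{-i\sigma r}\phi_++O(\rho)\quad\text{on }E,\qquad\phi_\pm=a_\pm|_M.
\end{equation}
Green's formula gives $\Im(\pl_rv,v)=0$ for each $r>r_0$, and letting $r\to\infty$ gives $|\phi_-|=|\phi_+|$. So $\phi_-$ determines $\phi_+$, and $\phi_+=S(\la)\phi_-$ for every solution of \eqref{scatsol}.

\subsection{The wave equation}
Write $\Cs(t)=\cos(t\sqrt L)$. This operator is bounded, and it acts on $H_z$ as $\cosh(zt)$. By finite speed of propagation, $\Cs(t)f$ is supported within distance $|t|$ of the support of $f$. The converse is the theorem of \cite{Ta}, which we state in its global form; see \cite[Theorem 3.21]{LL} and the remark on lower order terms made there.

\begin{theo}[Tataru]\label{tat}
Let $O\subset X$ be open. If $u\in C^\infty((-T,T)\x X)$ solves $(\pl_t^2+L)u=0$ and vanishes on $(-T,T)\x O$, then $u(0,x)=0$ whenever $d(x,O)<T$.
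\end{theo}

To apply this to $f\in L^2(X)$, take an even $\eta\in C_0^\infty(-\delta,\delta)$ with $\eta\geq0$ and $\int\eta=1$, and put $f_\eta=\int\eta(t)\Cs(t)f\,dt$. Then $f_\eta$ lies in the domain of every power of $L$, the wave $\Cs(\cdot)f_\eta=\eta*\Cs(\cdot)f$ is smooth, and $f_\eta\to f$ as $\delta\to0$. Therefore, for all $f\in L^2(X)$,
\begin{equation}\label{iff}
f=0\text{ on }\{d(\cdot,O)<T\}\iff\Cs(t)f=0\text{ on }O\text{ for all }|t|<T.
\end{equation}

\section{The Support Theorem}

The following result takes the place of the support theorem for radiation fields in \cite{GS}.

\begin{theo}\label{supp}
Let $f\in L^2(X)$ and $r_1\geq r_0$. If $\|\Cs(t)f\|_{L^2(r>r_1+t)}\to0$ as $t\to+\infty$, then $f=0$ on $\{r>r_1\}$.
\end{theo}

We may take $f$ real, and we begin by regularizing it. The wave $u=\Cs(t)f_\eta$ is smooth and even in $t$. It tends to zero in $L^2(r>r_1+\delta+|t|)$ as $|t|\to\infty$, and so does each of its $t$-derivatives. Pairing the equation $Lu=-u_{tt}$ with $\chi(r)^2u$, for cutoffs $\chi$ with $|\chi'|\leq2/\delta$, gives
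\[\int_{r_1+2\delta+|t|}^\infty\big(|u_r|^2+(Au,u)\big)\,dr\leq C_\delta\int_{r_1+\delta+|t|}^\infty\big(|u|^2+|u_{tt}|^2\big)\,dr.\]
Replace $f$ by $f_\eta$ and $r_1$ by $r_1+2\delta$; the general case follows on letting $\delta\to0$. We may thus assume that $u=\Cs(t)f$ is smooth and that
\begin{equation}\label{energy}
\En(t):=\int_{r_1+|t|}^\infty\big(|u|^2+|u_t|^2+|u_r|^2+(Au,u)\big)\,dr
\end{equation}
is bounded and tends to zero as $|t|\to\infty$.

Introduce the coordinates
\[\mu=e^{-(r+t)/4},\qquad\nu=e^{-(r-t)/4}.\]
They map $\{r>r_1+|t|\}$ onto the square $Q=(0,\ell)^2$, where $\ell=e^{-r_1/4}$, and
\[\mu\nu=\rho,\qquad\mu\pl_\mu=-2(\pl_r+\pl_t),\qquad\nu\pl_\nu=-2(\pl_r-\pl_t),\qquad d\mu\,d\nu=\tfrac18\rho\,dt\,dr.\]
The wave equation becomes
\begin{equation}\label{null}
u_{\mu\nu}=Bu+Vu,\qquad B=4A/\rho,\quad V=4q/\rho.
\end{equation}
By Lemma \ref{form}, $V$ is bounded and the forms $B$, $\pl_\mu B$, $\pl_\nu B$ are nonnegative. Since $u$ is even in $t$, it is symmetric in $\mu$ and $\nu$. The proof rests on two lemmas.

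\begin{lem}\label{decay}
The functions $u,u_\mu,u_\nu$ belong to $L^2(Q\x M)$, and along some sequence $\eps_k\to0$
\[\int_0^\ell\big(|u|^2+|u_\nu|^2\big)(\eps_k,\nu)\,d\nu\longrightarrow0.\]
\end{lem}

\begin{lem}\label{carl}
The function $u$ vanishes in the triangle $\{\mu+\nu<\ell\}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{supp}]
Let $r_2>r_1$. If $r>N$ and $|t|<N-r_2$, then $\mu+\nu\leq e^{-r_2/4}+e^{-N/4}$, which is less than $\ell$ for large $N$. Apply Lemma \ref{carl}, and then \eqref{iff} with $O=\{r>N\}$ and $T=N-r_2$. We get $f=0$ on $\{r>r_2\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
Because $\rho\leq Ce^{-|t|/2}$ on $Q$ and $\En$ is bounded, $u\in L^2(Q\x M)$. Next, integrate the energy identity
\[\pl_t\big(|u_t|^2+|u_r|^2+(Au,u)\big)=2\pl_r(u_t,u_r)-2(qu,u_t)\]
over the triangle $\{t>0,\ r_1+t<r<N-t\}$. The fluxes through its two null sides are the integrals of $|u_t\pm u_r|^2+(Au,u)$. Letting $N\to\infty$, we obtain
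\[\int_0^\infty(Au,u)|_{r=r_1+t}\,dt\leq\En(0)+C\int_0^\infty e^{-t/2}\En(t)\,dt<\infty.\]
The line $r=r_1+t$ is $\nu=\ell$, and on it $(Bu,u)\,|d\mu|=\frac2\ell(Au,u)\,dt$. Consequently
\[G(\mu):=(Bu,u)(\mu,\ell)+(\sup V^2)\int_0^\ell|u|^2(\mu,\nu)\,d\nu\]
is integrable on $(0,\ell)$.

Pair \eqref{null} with $2u_\nu$. Since $\pl_\nu B\geq0$,
\[\pl_\mu|u_\nu|^2\leq\pl_\nu(Bu,u)+|u_\nu|^2+(\sup V^2)|u|^2.\]
Integrate over $\eps<\nu<\ell$. The boundary term at $\nu=\eps$ is nonpositive, so $I_\eps(\mu)=\int_\eps^\ell|u_\nu|^2\,d\nu$ satisfies $I_\eps'\leq I_\eps+G$.

For fixed $\eps$, the rectangle $\{\mu_0<\mu<2\mu_0,\ \eps<\nu<\ell\}$ lies over an interval of $t=2\log(\nu/\mu)$. This interval has fixed length and moves to $+\infty$ as $\mu_0\to0$. On the rectangle, $\mu^{-1}d\mu\,d\nu=\frac\nu8\,dt\,dr$ and $u_\nu=\frac2\nu(u_t-u_r)$. Since $\En(t)\to0$, averaging in $\mu$ gives
\begin{equation}\label{liminf}
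\liminf_{\mu\to0}\int_\eps^\ell\big(|u|^2+|u_\nu|^2\big)(\mu,\nu)\,d\nu=0.
\end{equation}
Gronwall's inequality now yields $I_\eps(\mu)\leq e^\ell\int_0^\mu G$, and letting $\eps\to0$,
\[\int_0^\ell|u_\nu|^2(\mu,\nu)\,d\nu\leq e^\ell\int_0^\mu G.\]
The right side is bounded and tends to zero with $\mu$. Thus $u_\nu\in L^2(Q\x M)$, and by symmetry so is $u_\mu$. The last assertion follows from \eqref{liminf} with $\eps=\ell/2$ and the inequality
\[\int_0^\ell|u|^2\,d\nu\leq C\int_{\ell/2}^\ell|u|^2\,d\nu+C\int_0^\ell|u_\nu|^2\,d\nu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{carl}]
In this proof, $\|\cdot\|$ is the norm of $L^2(Q\x M)$ and $D=\pl_\mu+\pl_\nu$. Fix $\ell'<\ell$. Let $\chi=\chi(\mu+\nu)$ be a cutoff equal to $1$ for $\mu+\nu\leq\ell'$ and to $0$ for $\mu+\nu\geq(\ell+\ell')/2$. For $\tau>0$ put $w=e^{-\tau(\mu+\nu)}\chi u$. By \eqref{null},
\[Pw:=w_{\mu\nu}+\tau Dw+\tau^2w-Bw=Vw+e^{-\tau(\mu+\nu)}(\chi'Du+\chi''u).\]
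Lemma \ref{decay} shows that $Dw\in L^2$ and that $\|Pw\|\leq C\|w\|+Ce^{-\tau\ell'}$, with $C$ independent of $\tau$. On the other hand,
\[2(Pw,Dw)=2\tau|Dw|^2+((DB)w,w)+\pl_\mu|w_\nu|^2+\pl_\nu|w_\mu|^2+D\big(\tau^2|w|^2-(Bw,w)\big).\]
Integrate over $(\eps_k,\ell)^2$. Only the sides $\mu=\eps_k$ and $\nu=\eps_k$ give boundary terms, and by symmetry these are equal. Dropping the nonnegative terms that contain $B$ and $DB$, we find
\[\tau\iint_{(\eps_k,\ell)^2}|Dw|^2\leq\|Pw\|\,\|Dw\|+\int_{\eps_k}^\ell\big(|w_\nu|^2+\tau^2|w|^2\big)(\eps_k,\nu)\,d\nu.\]
For fixed $\tau$, the last integral tends to zero by Lemma \ref{decay}. Hence $\tau\|Dw\|\leq\|Pw\|$.

Integrating along the direction $D$ gives $\|w\|\leq\ell\|Dw\|$. Therefore $\tau\|w\|\leq C\|w\|+Ce^{-\tau\ell'}$, and so $\|w\|\leq e^{-\tau\ell'}$ for large $\tau$. Letting $\tau\to\infty$ shows that $u=0$ for $\mu+\nu<\ell'$.
\end{proof}

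\begin{cor}\label{noeig}
The operator $L$ has no eigenvalue in $[0,\infty)$, and each $\beta_z$ is injective.
\end{cor}

\begin{proof}
Let $\psi$ be an $L^2$ eigenfunction with nonnegative eigenvalue, or an element of $\ker\beta_z$. Then $\|\Cs(t)\psi\|_{L^2(r>r_0+t)}\to0$; in the second case this follows from \eqref{eig}. By Theorem \ref{supp}, $\psi=0$ on $E$. So $\Cs(t)\psi=0$ on $E$ for all $t$, and $\psi=0$ by \eqref{iff}.
\end{proof}

\section{The Scattering Matrix and the Intertwining Operator}

From here on, $X_1$ and $X_2$ satisfy the hypotheses of Theorem \ref{main}, and an index $j$ marks the objects attached to $X_j$. We use the same $r_0$ for both. Their ends are then identified with $E=(r_0,\infty)\x M$, and $L^2(E,dr\,dy)$ is a subspace of both $L^2(X_1)$ and $L^2(X_2)$. For $F\in L^2(\rr\x M)$ define $F_s\in L^2(E)$ by $F_s(r,y)=F(r-s,y)$. In this section we prove

\begin{prop}\label{U}
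There is a unitary operator $U:L^2(X_1)\to L^2(X_2)$ with $UL_1=L_2U$ such that, for all $f\in L^2(X_1)$ and $F\in L^2(\rr\x M)$,
\begin{gather}
\lim_{t\to+\infty}\|\Cs_2(t)Uf-\Cs_1(t)f\|_{L^2(r>r_0+t)}=0,\label{U1}\\
\lim_{s\to+\infty}\|UF_s-F_s\|=0.\label{U2}
\end{gather}
\end{prop}

\subsection{The continuous spectrum}
Let $H^+$ be the spectral subspace of $L$ for $[0,\infty)$, and let $\Pi$ be the orthogonal projection onto it. Let $\Omega$ be the set of $\sigma>0$ such that neither of the points $\frac{n+1}{2}\pm i\sigma$ is a pole of $R_1$ or $R_2$. Its complement in $(0,\infty)$ is discrete.

Call a family $v(\sigma)$ of solutions of \eqref{scatsol}, with $\la=\frac{n+1}{2}+i\sigma$, \emph{admissible} if $a_\pm\in C_c(\Omega;C^\infty(\bar X))$. Here $C_c$ means continuous with compact support. For $\phi\in C_c(\Omega;C^\infty(M))$ put $\check\phi(s)=\int e^{is\sigma}\phi(\sigma)\,d\sigma$, an element of $L^2(\rr\x M)$. The next lemma holds on each of the two manifolds.

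\begin{lem}\label{packets}
{\rm(i)} Either one of the data $\phi_\pm$ of an admissible family can be prescribed arbitrarily in $C_c(\Omega;C^\infty(M))$.

{\rm(ii)} If $v$ is admissible, then $f=\int v(\sigma)\,d\sigma$ belongs to $H^+$, and
\begin{equation}\label{calc}
h(L)f=\int h(\sigma^2)v(\sigma)\,d\sigma,\qquad h\in C_0(\rr).
\end{equation}
Moreover, as $t\to\pm\infty$,
\begin{equation}\label{asym}
e^{it\sqrt L}f=\one_E\big(\check\phi_-(t+r)+\check\phi_+(t-r)\big)+o(1)\quad\text{in }L^2(X).
\end{equation}

{\rm(iii)} These functions $f$ are dense in $H^+$.
\end{lem}

\begin{proof}
(i) We use the usual construction of the Poisson operator, as in \cite{GZ}. By Lemma \ref{form}, for $\phi\in C^\infty(M)$,
\[(L-\sigma^2)(e^{i\sigma r}\rho^l\phi)=e^{i\sigma r}\rho^l\big(l(i\sigma-\tfrac l4)\phi+O(\rho)\big),\]
and the coefficient $l(i\sigma-\frac l4)$ is nonzero for $l\geq1$. Solving in powers of $\rho$ and applying Borel's lemma uniformly in $\sigma$, we get $a_-\in C_c(\Omega;C^\infty(\bar X))$ with $a_-|_M=\phi_-$ and
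\[b:=(L-\sigma^2)(\rho^{2(n+1-\la)}a_-)\in C_c(\Omega;\dot C^\infty(\bar X)).\]
By Theorem \ref{emm}, $v=\rho^{2(n+1-\la)}a_--R(\la)b$ is admissible. Complex conjugation exchanges the roles of $\phi_-$ and $\phi_+$.

(ii) By \eqref{inout}, $v(\sigma)-\one_E(e^{i\sigma r}\phi_-+e^{-i\sigma r}\phi_+)$ lies in $C_c(\Omega;L^2(X))$. Plancherel's theorem then shows that the right side of \eqref{calc} lies in $L^2(X)$, with norm at most $C\sup|h|$. For $h(x)=(x-\zeta)^{-1}$ with $\zeta\notin\rr$, the identity \eqref{calc} follows by applying $L-\zeta$. These functions span a dense subspace of $C_0(\rr)$, so \eqref{calc} holds in general. In particular $f\in H^+$ and $e^{it\sqrt L}f=\int e^{it\sigma}v(\sigma)\,d\sigma$. The Riemann--Lebesgue lemma gives \eqref{asym}.

(iii) For $b\in C_0^\infty(X)$ and $h\in C_c(\Omega)$, Stone's formula reads
\[h(\sqrt L)\Pi b=\int\frac{\sigma h(\sigma)}{\pi i}\big(R(n+1-\la)-R(\la)\big)b\,d\sigma.\]
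The integrand is admissible by Theorem \ref{emm}. These vectors span a dense subspace of $H^+$, because the complement of $\{\sigma^2:\sigma\in\Omega\}$ in $[0,\infty)$ is countable and, by Corollary \ref{noeig}, contains no eigenvalue.
\end{proof}

Letting $t\to-\infty$ in \eqref{asym} gives $\|f\|=\|\check\phi_-\|_{L^2(\rr\x M)}$. So $f$ depends only on $\phi_-$, and we write $f=W_j\phi_-$ on $X_j$. The maps $W_j$ have dense range in $H_j^+$, and $\|W_1\phi_-\|=\|W_2\phi_-\|$. The formula $UW_1=W_2$ therefore defines a unitary operator $U:H_1^+\to H_2^+$. It intertwines $L_1$ and $L_2$ by \eqref{calc}.

We now use the hypothesis $S_1=S_2$. It says that $\phi_+$ is the same on both manifolds, and hence so is the main term of \eqref{asym}. By density,
\[\|e^{it\sqrt{L_2}}Uf-e^{it\sqrt{L_1}}f\|_{L^2(E)}\to0\quad\text{as }t\to\pm\infty,\qquad f\in H_1^+.\]
This proves \eqref{U1} for $f\in H_1^+$.

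If $F(r)=\check\phi_-(r)$, then \eqref{asym} gives $e^{-is\sqrt{L_j}}W_j\phi_-=F_s+o(1)$ as $s\to+\infty$. If $F(r)=\check\phi_+(-r)$, it gives $e^{is\sqrt{L_j}}W_j\phi_-=F_s+o(1)$. In both cases, the left side lies in $H_j^+$, and $U$ maps the left side for $j=1$ to the left side for $j=2$. By Lemma \ref{packets}(i), functions $F$ of these two kinds span a dense subspace of $L^2(\rr\x M)$. So for every $F$, as $s\to+\infty$,
\begin{equation}\label{far}
\Pi_1F_s=F_s+o(1),\qquad U\Pi_1F_s=F_s+o(1).
\end{equation}

\subsection{The eigenvalues}
Let $K_j(z)=\beta_{z,j}\beta_{z,j}^*$, acting on $L^2(M)$. This operator has a smooth kernel, and it is zero for all but finitely many $z>0$.

\begin{lem}\label{norming}
$K_1(z)=K_2(z)$ for all $z>0$.
\end{lem}

\begin{proof}
Let $\phi,\phi'\in C^\infty(M)$ have disjoint supports. We first check that, on either manifold,
\begin{equation}\label{dist}
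d\big((r,y),(r',y')\big)\geq r+r'-c_0,\qquad y\in\operatorname{supp}\phi,\quad y'\in\operatorname{supp}\phi',
\end{equation}
for some constant $c_0$. Choose a real $\theta\in C^\infty(X)$ that is independent of $r$ on $E$, equal to $0$ over $\operatorname{supp}\phi$, and equal to a constant $\kappa>0$ over $\operatorname{supp}\phi'$. By Lemma \ref{form}, after multiplying $\theta$ by a small constant we have $|d\theta|_g\leq\frac12e^{-r/2}$. The map $\theta+ie^{-r/2}$ from $X$ to the hyperbolic upper half-plane is then $\frac12$-Lipschitz. The hyperbolic distance between the images of the two points has $\cosh$ at least $\frac12\kappa^2e^{(r+r')/2}$, and \eqref{dist} follows.

Take a nonzero $\eta\in C_0^\infty(0,1)$ with $\eta\geq0$, and set $F=\eta(r)\phi$ and $F'=\eta(r)\phi'$. Fix $c>c_0$, and let $t=2s-c$ with $s$ large. By \eqref{dist} and finite speed of propagation,
\[0=\cjg\Cs_j(t)F_s,F'_s\cjd=\cjg\Cs_j(t)\Pi_jF_s,\Pi_jF'_s\cjd+\sum_z\cosh(zt)\sum_\psi\cjg F_s,\psi\cjd\cjg\psi,F'_s\cjd,\]
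where $\psi$ runs over an orthonormal basis of $H_{z,j}$.

Let $s\to+\infty$. The first term on the right is the same for $j=1$ and $j=2$ up to $o(1)$. Indeed, $U$ intertwines the operators $\Cs_j(t)$, these are contractions on $H_j^+$, and \eqref{far} gives $U\Pi_1F_s=\Pi_2F_s+o(1)$, and likewise for $F'$. By \eqref{eig}, the second term converges to
\[\frac12\sum_ze^{-cz}\Big(\int e^{-zr}\eta(r)\,dr\Big)^2\big(K_j(z)\phi,\phi'\big).\]
This finite sum is therefore independent of $j$, for every $c>c_0$. Distinct exponentials are linearly independent, so $(K_1(z)\phi,\phi')=(K_2(z)\phi,\phi')$. The smooth kernels of $K_1(z)$ and $K_2(z)$ thus agree off the diagonal, and by continuity everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{U}]
By Corollary \ref{noeig}, $\beta_{z,j}^*$ maps $L^2(M)$ onto $H_{z,j}$. By Lemma \ref{norming}, $\|\beta_{z,1}^*\phi\|=\|\beta_{z,2}^*\phi\|$. So $U\beta_{z,1}^*=\beta_{z,2}^*$ defines a unitary map $H_{z,1}\to H_{z,2}$, and $\beta_{z,2}U=\beta_{z,1}$. This extends $U$ to a unitary intertwining operator on all of $L^2(X_1)$.

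For $\psi\in H_{z,1}$ we have $U\psi-\psi=O(e^{-zr-r/2})$ on $E$, by \eqref{eig}. The norm in \eqref{U1} is then $O(e^{-t/2})$, so \eqref{U1} holds for all $f$. Finally, \eqref{U2} follows from \eqref{far}.
\end{proof}

\section{The Inverse Problem}

We first identify $U$ near infinity.

\begin{prop}\label{identity}
$Uf=f$ for all $f\in L^2(E)$.
\end{prop}

\begin{proof}
Let $r_1\geq r_0$, and suppose that $f\in L^2(X_1)$ vanishes for $r>r_1$. Then $\Cs_1(t)f$ vanishes for $r>r_1+|t|$. By \eqref{U1}, $Uf$ satisfies the hypothesis of Theorem \ref{supp}, so it too vanishes for $r>r_1$. The same argument applies to $U^{-1}$. Hence $U$ commutes with multiplication by $\one_{\{r>r_1\}}$ for every $r_1\geq r_0$, and therefore with multiplication by every $\chi(r)$, $\chi\in C_0^\infty(r_0,\infty)$.

Let $F\in C_0^\infty(E)$, and take $\chi$ real and equal to $r$ near the support of $F$. Since $U$ commutes with $\chi$ and intertwines $L_1$ and $L_2$,
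\[\cjg U[L_1,\chi]F,F\cjd=-\cjg UF,[L_2,\chi]F\cjd.\]
By Lemma \ref{form}, $[L_j,\chi]F=-2\pl_rF$ for both values of $j$. Thus
\[\cjg U\pl_rF,F\cjd+\cjg UF,\pl_rF\cjd=0.\]
Applied to the translates $F_s$, $s\geq0$, this says that $\cjg UF_s,F_s\cjd$ does not depend on $s$. By \eqref{U2}, its limit is $\|F\|^2$. So $\cjg UF,F\cjd=\|F\|^2$, and $UF=F$ because $U$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $O_j\subset X_j$ are relatively compact open sets with $UL^2(O_1)=L^2(O_2)$. Then $\Cs_1(t)f$ vanishes on $O_1$ if and only if $\Cs_2(t)Uf$ vanishes on $O_2$. By \eqref{iff}, $U$ intertwines the multiplications by the indicator functions of $\{d_j(\cdot,O_j)<T\}$, for every $T>0$. Approximating uniformly by step functions, we get an identity between multiplication operators:
\begin{equation}\label{eik}
U\,\chi\big(d_1(\cdot,O_1)\big)\,U^{-1}=\chi\big(d_2(\cdot,O_2)\big),\qquad\chi\in C_c([0,\infty)).
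\end{equation}
Points in different components are at distance $\infty$, and we set $\chi(\infty)=0$. By Proposition \ref{identity}, \eqref{eik} holds with $O_1=O_2=O$ for every open $O\Subset E$.

The functions $\chi(d_j(\cdot,O))$ with $O\Subset E$ are continuous, have compact support, and have no common zero. They also separate the points of $X_j$. Indeed, if they agree at $x$ and $x'$, then $d_j(p,x)=d_j(p,x')$ for all $p\in E$. Take a minimizing geodesic $\gamma$ from some $p\in E\setminus\{x\}$ to $x$, and a point $p'\in E$ on $\gamma$ shortly after $p$. Then
\[d_j(p,x')=d_j(p,p')+d_j(p',x').\]
So the arc of $\gamma$ from $p$ to $p'$, followed by a minimizing geodesic from $p'$ to $x'$, is minimizing and has no corner. It therefore coincides with $\gamma$, and $x'=x$.

By the Stone--Weierstrass theorem, these functions generate $C_0(X_j)$. The norm of multiplication by a continuous function is its supremum norm, so conjugation by $U$ is an isomorphism of $C^*$-algebras from $C_0(X_1)$ onto $C_0(X_2)$. By Gelfand's theorem, there is a homeomorphism $\Phi:X_1\to X_2$ with
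\[UaU^{-1}=a\circ\Phi^{-1},\qquad a\in C_0(X_1).\]
Comparing this with \eqref{eik}, we see that
\begin{equation}\label{last}
d_1(x,O_1)=d_2(\Phi(x),O_2),\qquad x\in X_1,
\end{equation}
for any relatively compact open sets with $UL^2(O_1)=L^2(O_2)$.

For any open $O\Subset X_1$, the space $L^2(O)$ is the closed span of the products $af$ with $a\in C_c(O)$ and $f\in L^2(X_1)$. Hence $UL^2(O)=L^2(\Phi(O))$. Applying \eqref{last} to this pair and shrinking $O$ to a point shows that $\Phi$ preserves distances. By the Myers--Steenrod theorem, $\Phi$ is a diffeomorphism and $\Phi^*g_2=g_1$.

Finally, let $x\in E$ and apply \eqref{last} with $O_1=O_2$ a small neighborhood of $x$. Shrinking this neighborhood gives $\Phi(x)=x$. Thus $\Phi$ is the identity in the collar coordinates $(\rho,y)$ near $M$, and it extends to a diffeomorphism $\bar X_1\to\bar X_2$ equal to the identity on $M$.
\end{proof}

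\begin{thebibliography}{99}

\bibitem{ASS} S. Alexakis, V. Schlue, A. Shao, \emph{Unique continuation from infinity for linear waves}, Adv. Math. 286 (2016); arXiv:1312.1989.

\bibitem{BD} M. I. Belishev, M. N. Demchenko, \emph{Elements of noncommutative geometry in inverse problems on manifolds}, J. Geom. Phys. 78 (2014); arXiv:1306.3040.

\bibitem{BK} M. I. Belishev, Y. V. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992), 767--804.

\bibitem{DR} M. Dafermos, I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013), 75--144.

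\bibitem{EMM} C. L. Epstein, R. B. Melrose, G. A. Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. 167 (1991), 1--106.

\bibitem{GZ} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.

\bibitem{GS} C. Guillarmou, A. S\'a Barreto, \emph{Scattering and inverse scattering on ACH manifolds}, J. Reine Angew. Math. 622 (2008), 1--55. Numbering refers to the arXiv version.

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen, T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. 116 (2018); arXiv:1609.08022.

\bibitem{HS} R. Hora, A. S\'a Barreto, \emph{Inverse scattering with partial data on asymptotically hyperbolic manifolds}, Anal. PDE 8 (2015); arXiv:1307.8402.

\bibitem{IK} A. D. Ionescu, S. Klainerman, \emph{Uniqueness results for ill-posed characteristic problems in curved space-times}, Comm. Math. Phys. 285 (2009); arXiv:0711.0042.

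\bibitem{IL} H. Isozaki, M. Lassas, \emph{Inverse scattering on non-compact manifolds with general metric}, arXiv:2004.06431.

\bibitem{LL} C. Laurent, M. L\'eautaud, \emph{Lectures on unique continuation for waves}, arXiv:2307.02155.

\bibitem{Ma} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.

\bibitem{SA} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 407--480.

\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\end{thebibliography}
\end{document}
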